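# The factor three between hypertree decompositions and their obstructions is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree-width of a graph is determined exactly by its brambles and by the cops and robber game. The corresponding theorems for hypergraphs, due to Adler, Gottlob and Grohe and to Grohe and Marx, lose a factor of three. In this paper we show that this loss is unavoidable. More precisely, for every $k$ we construct a hypergraph $H$ such that

1. $k+4$ marshals catch the robber on $H$, and
2. every tree-decomposition of $H$ has a bag of fractional edge cover number at least $3k$.

Hence the bounds on generalised and fractional hypertree width in terms of marshal width, hyperbramble number and hyperlinkedness are tight up to an additive constant. So is the bound on fractional hypertree width in terms of army width. The same construction shows that the duality between tangles and branch-width fails for hypergraphs by a factor of at least $2-o(1)$. It also shows that the analogous gap for an invisible robber is at least quadratic.

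## 1 Introduction

### 1.1 Tree-decompositions and their obstructions

A basic feature of tree-width is that it has exact obstructions. Seymour and Thomas [12] proved that the following are equivalent for a graph:

- its tree-width is less than $k$;
- it has no bramble of order greater than $k$;
- $k$ cops can catch a visible robber on it.

In particular, the cops gain nothing by letting the robber return to a place they have already cleared. Robertson and Seymour [11] proved a similar duality between branch-width and tangles. For an invisible robber, the corresponding statement about path-width follows from the work of LaPaugh [10] and Kirousis and Papadimitriou [9]; see also [3].

These results depend on submodularity. Two crossing separations can be replaced by two nested ones without increasing their total order. A strategy that uses crossing separations can therefore be turned into a tree-decomposition at no cost.

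### 1.2 From graphs to hypergraphs

In database theory and constraint satisfaction, a bag is measured by the number of hyperedges needed to cover it. This leads to the *hypertree width* $\mathrm{hw}$ and the *generalised hypertree width* $\mathrm{ghw}$ of Gottlob, Leone and Scarcello [5, 6]. Allowing fractional covers gives the *fractional hypertree width* $\mathrm{fhw}$ of Grohe and Marx [8]. We always have $\mathrm{fhw}\le\mathrm{ghw}\le\mathrm{hw}$.

The cops are now replaced by *marshals*, each of whom occupies a hyperedge, or by an *army*, which can be spread fractionally over the hyperedges. The resulting parameters are the *marshal width* $\mathrm{mw}$ and the *army width* $\mathrm{aw}$.

Edge cover numbers are not submodular, and Adler [1] showed that both inequalities in $\mathrm{mw}\le\mathrm{ghw}\le\mathrm{hw}$ can be strict. An approximate duality survives. Adler, Gottlob and Grohe [2] introduced the *hyperlinkedness* $\mathrm{hlink}$ and the *hyperbramble number* $\mathrm{hbn}$, and proved that every hypergraph satisfies
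$$
\mathrm{hlink}\le \mathrm{hbn}\le \mathrm{mw}\le \mathrm{ghw}\le \mathrm{hw}\le 3\,\mathrm{hlink}+1. \tag{1}
$$
Grohe and Marx [8] proved the fractional counterpart
$$
\mathrm{aw}\le \mathrm{fhw}\le 3\,\mathrm{aw}+2. \tag{2}
$$

In both proofs the factor $3$ comes from a recursion on balanced separators. For graphs this recursion also gives a factor $3$, although the exact theorem holds. It is therefore natural to ask how well the obstructions really approximate $\mathrm{ghw}$ and $\mathrm{fhw}$. As far as we know, this has been open since [2] and [8]. Our main result answers the question.

**Theorem 1.1.** *For every $k\ge1$ there is a hypergraph $H_k$ with $O(k4^k)$ vertices such that*
$$\mathrm{mw}(H_k)\le k+4\qquad\text{and}\qquad \mathrm{fhw}(H_k)\ge 3k .$$

The upper bound uses whole marshals, while the lower bound holds for all tree-decompositions and for fractional covers. So one family of examples settles both (1) and (2).

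**Corollary 1.2.** *The factor $3$ cannot be replaced by a smaller one, whatever the additive constant, in any of the inequalities*
$$
\mathrm{fhw}\le 3\,\mathrm{aw}+2,\qquad b\le 3a+1\quad\big(a\in\{\mathrm{hlink},\mathrm{hbn},\mathrm{mw}\},\ b\in\{\mathrm{fhw},\mathrm{ghw},\mathrm{hw}\}\big).
$$
*In each of them, the two sides differ by at most $14$ on every $H_k$.*

### 1.3 Tangles and invisible robbers

Our construction also applies to the other two dualities of Section 1.1. The *hypertangle number* $\mathrm{htn}$ and the *hyperbranch width* $\mathrm{hbw}$ were introduced in [2], where they are shown to be within a constant factor of each other.

**Theorem 1.3.** *For every $k\ge 1$ we have $\mathrm{htn}(H_k)\le k+4$ and $\mathrm{hbw}(H_k)\ge 2k$.*

For an invisible robber, not even a constant factor survives.

**Theorem 1.4.** *For all $k,d\ge1$ there is a hypergraph on which $k+2d$ marshals catch an invisible robber, but in which every path-decomposition has a bag of fractional edge cover number at least $(d+1)k$.*

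With $k=2d$, this gives hypergraphs on which $m=4d$ marshals suffice while path-decompositions need width greater than $m^2/8$. Unlike Theorem 1.1, these two results do not come with matching upper bounds, and we leave their optimality open.

We now outline the proof of Theorem 1.1. We begin with an interval graph that $k$ marshals can sweep from left to right. We then add *markers*. A marker is an edge joining a vertex anchored on the left to a vertex anchored on the right. While the marshals pass between its ends, they first block the right end and then the left end. A tree-decomposition cannot switch in this direction, and so it carries the wrong end for half of the way. We arrange markers in a dyadic family, called a *frame*. A frame costs the marshals two additional hyperedges, but it costs a decomposition $k$. Two levels of frames give $k+4$ against $3k$.

Let us point out what we take from earlier work.

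1. Pairs of adjacent vertices anchored at opposite ends of a path in the decomposition encode truth values in the NP-hardness proofs of Gottlob, Miklós and Schwentick [7] and of Fischl, Gottlob and Pichler [4]. Our markers are of this kind. Those proofs distinguish a fixed small width from larger widths, whereas we need the cost of wrong choices to accumulate.
2. The descent through dyadic intervals in Lemma 5.3 follows the folklore proof that long paths have logarithmic tree-depth. Replacing vertices by cliques, as we do in Section 3.2, is also standard.

The paper is organized as follows. Section 2 contains the definitions. In Section 3 we construct the hypergraphs, and in Section 4 we give the strategy of the marshals. The lower bound is proved for an auxiliary graph in Section 5. It is transferred to the hypergraphs in Section 6, which completes the proofs of Theorem 1.1, Corollary 1.2 and Theorem 1.3. Path-decompositions are treated in Section 7.

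## 2 Preliminaries

In this section we define the parameters used above and record a few standard facts. Intervals $[a,b]$ and $(a,b)$ consist of integers, and $[n]:=[1,n]$.

### 2.1 Hypergraphs and tree-decompositions

Hypergraphs are finite, their edges are non-empty, and every vertex lies in an edge. Two distinct vertices are *adjacent* if some edge contains both. Paths, cliques, connected sets and components refer to this adjacency relation.

**Definition 2.1.** A *tree-decomposition* of a graph or hypergraph $H$ is a pair $(T,\beta)$, where $T$ is a tree and $\beta$ assigns a *bag* $\beta(t)\subseteq V(H)$ to each node $t$, such that

1. every edge of $H$ is contained in a bag, and
2. for every vertex $v$, the set $T(v):=\{t: v\in\beta(t)\}$ induces a non-empty subtree.

If $T$ is a path, we speak of a *path-decomposition*.

We use two well-known properties. Every clique is contained in a bag. If $C\subseteq V(H)$ is connected, then $\bigcup_{v\in C}T(v)$ is a subtree.

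**Definition 2.2.** For $B\subseteq V(H)$, let $\rho(B)$ be the least number of edges whose union contains $B$. Let $\rho^*(B)$ be the least total weight of a function $\gamma:E(H)\to\mathbb R_{\ge0}$ with $\sum_{e\ni v}\gamma(e)\ge1$ for all $v\in B$. We define
$$
\mathrm{ghw}(H):=\min_{(T,\beta)}\max_t\rho(\beta(t)),\qquad \mathrm{fhw}(H):=\min_{(T,\beta)}\max_t\rho^*(\beta(t)).
$$

Hypertree width is obtained from $\mathrm{ghw}$ by imposing a further condition on the decomposition [5]. We only need that $\mathrm{ghw}\le\mathrm{hw}$.

**Lemma 2.3.** *If $\mu:B\to\mathbb R_{\ge0}$ satisfies $\mu(e\cap B)\le1$ for every edge $e$, then $\rho^*(B)\ge\mu(B)$.*

*Proof.* Every $\gamma$ as in Definition 2.2 satisfies $\mu(B)\le\sum_e\gamma(e)\mu(e\cap B)\le\sum_e\gamma(e)$. ∎

### 2.2 Marshals and armies

**Definition 2.4.** In the game with $m$ marshals on $H$, the marshals occupy a set $M$ of at most $m$ edges, and the vertices in $\bigcup M$ are *blocked*. Initially $M=\emptyset$ and the robber chooses a vertex. In each round the marshals announce their next set $M'$. The robber then runs along a path that avoids $\bigcup M\cap\bigcup M'$. He is caught if he ends in $\bigcup M'$.

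The *marshal width* $\mathrm{mw}(H)$ is the least $m$ for which the marshals have a winning strategy. A *sweep* is a fixed sequence of moves that catches the robber whatever he does, that is, a winning strategy against an invisible robber.

The *army width* is defined in the same way, with $M$ replaced by a function $\gamma:E(H)\to\mathbb R_{\ge 0}$ of total weight at most $m$. This function blocks the vertices $v$ with $\sum_{e\ni v}\gamma(e)\ge1$. Clearly $\mathrm{aw}\le\mathrm{mw}$.

### 2.3 Brambles and tangles

The following notions are from [2].

**Definition 2.5.** A *hyperbramble* is a family of non-empty connected vertex sets, any two of which are met by a common edge. It is a *hypertangle* if any three members are met by a common edge. Its *order* is the least number of edges whose union meets every member. We write $\mathrm{hbn}(H)$ and $\mathrm{htn}(H)$ for the largest order of a hyperbramble and of a hypertangle, respectively.

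A set $X\subseteq E(H)$ is *$m$-hyperlinked* if, for every set $S$ of fewer than $m$ edges, some component of $H-\bigcup S$ meets more than half of the edges in $X$. The largest $m$ for which there is such a set is $\mathrm{hlink}(H)$.

**Definition 2.6.** A *branch-decomposition* of $H$ is a tree with all degrees $1$ or $3$, together with a bijection between its leaves and $E(H)$. Each edge $f$ of the tree splits $E(H)$ into two parts. We write $\partial f$ for the set of vertices that lie in edges from both parts. The *hyperbranch width* $\mathrm{hbw}(H)$ is the minimum of $\max_f\rho(\partial f)$ over all branch-decompositions.

The next lemma is from [2]. We include its short proof.

**Lemma 2.7.** *Each of $\mathrm{hlink}(H)$, $\mathrm{htn}(H)$ and $\mathrm{hbn}(H)$ is at most $\mathrm{mw}(H)$.*

*Proof.* Every hypertangle is a hyperbramble. If $X$ is $m$-hyperlinked, then the components that meet more than half of $X$ form a hyperbramble of order at least $m$. So it suffices to show that the robber escapes $m$ marshals if there is a hyperbramble of order greater than $m$.

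The robber stays in a member $B$ disjoint from $\bigcup M$. When $M'$ is announced, he chooses a member $B'$ disjoint from $\bigcup M'$. The set $B\cup B'$ is connected and avoids $\bigcup M\cap\bigcup M'$, so he can move to $B'$. ∎

## 3 Frames

In this section we construct, for $k,d\ge1$, a graph $G_{k,d}$ and a hypergraph $H_{k,d}$. The hypergraph of Theorem 1.1 is $H_k:=H_{k,2}$. Throughout, $n:=2^k$.

### 3.1 The graph

A subset of $[n]$ is *dyadic* if it has the form $[a+1,a+2^j]$, where $1\le j\le k$ and $2^j$ divides $a$. We write $J^-$ and $J^+$ for the lower and the upper half of a dyadic set $J$. Every $i\in[n]$ lies in exactly $k$ dyadic sets.

**Definition 3.1 (frame).** A *frame* $F$ is a sequence of integers $q_0<q_1<\dots<q_n$, called its *posts*. Its *range* is $[q_0-1,q_n+1]$, and its *cells* are the intervals $C_i:=(q_{i-1},q_i)$ for $i\in[n]$.

In a frame of *level* $1$, consecutive posts differ by $3$. In a frame of level $j\ge2$, each cell is the disjoint union of the ranges of five frames of level $j-1$, called its *subframes*.

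Fix a frame of level $d$ with range $[0,N]$. From now on, a frame means this frame or one obtained from it by repeatedly taking subframes. The elements of $[0,N]$ are called *positions*. Note the following consequences of the definition.

- Frames of the same level have disjoint ranges.
- Each position is a post of at most one frame.

**Definition 3.2.** Every vertex of $G=G_{k,d}$ has a *span*, which is an interval of at least two positions. There are two kinds of vertices.

1. For each $p\in[N]$ there is a *rail* with span $[p-1,p]$.
2. For each frame $F$ with posts $q_0,\dots,q_n$ and each dyadic set $J=[a+1,b]$, there are two vertices $\ell_J^F$ and $r_J^F$. Their spans are $[q_0-1,q_a]$ and $[q_b,q_n+1]$, respectively.

Two distinct vertices are adjacent if their spans intersect. In addition, $\ell_J^F$ and $r_J^F$ are adjacent. We call this edge a *marker* of $F$.

For a position $p$, let $K_p$ be the set of vertices whose span contains $p$. This is a clique. For a frame $F$ and $i\in[n]$ we define
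$$
X_i^F:=\{\ell_J^F: i\in J^+\},\qquad Y_i^F:=\{r_J^F: i\in J^-\},
$$
$$
W_i^F:=\{\ell_J^F: i\in J^-\}\cup\{r_J^F: i\in J^+\}.
$$
We omit the superscript $F$ when it is clear from the context. For each dyadic $J\ni i$, one end of the marker $\ell_Jr_J$ lies in $X_i\cup Y_i$ and the other lies in $W_i$. The marshals will block $X_i\cup Y_i$, while a tree-decomposition will be forced to pay for $W_i$.

**Lemma 3.3.** *Let $F$ be a frame and let $i,j\in[n]$.*

1. *$X_j\subseteq K_{q_0}$ and $Y_j\subseteq K_{q_n}$.*
2. *$|W_i|=k$. The spans of the vertices in $W_i$ lie in the range of $F$ and are disjoint from $C_i$.*
3. *$|X_j\cap W_i|\le1$ and $|Y_j\cap W_i|\le1$.*

*Proof.* The first statement is immediate. For the second, note that $i\in[a+1,b]$ implies $q_a\le q_{i-1}$ and $q_i\le q_b$. For the third, suppose that $\ell_J\in X_j\cap W_i$ or $r_J\in Y_j\cap W_i$. Then $i$ and $j$ lie in different halves of $J$, and at most one dyadic set has this property. ∎

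### 3.2 The hypergraph

**Definition 3.4.** The hypergraph $H=H_{k,d}$ has vertex set $V(G)\times[2k]$ and the following edges.

- **(E1)** $K_p\times\{c,c+k\}$, for every position $p$ and every $c\in[k]$.
- **(E2)** $Z\times[2k]$, for every non-empty set $Z$ of the form $X_i^F$ or $Y_i^F$.
- **(E3)** All pairs $\{(u,c),(v,c')\}$ of distinct vertices such that $u=v$ or $uv\in E(G)$.

By Lemma 3.3(1), every edge of $H$ projects to a clique of $G$. Hence distinct vertices $(u,c)$ and $(v,c')$ are adjacent in $H$ if and only if $u=v$ or $uv\in E(G)$.

For $d=2$ we have $N=n(15n+16)+2$, and there are $5n+1$ frames with $n-1$ markers each. So $H_{k,2}$ has $O(k4^k)$ vertices.

## 4 Sweeping the Hypergraph

The goal of this section is the following upper bound.

**Theorem 4.1.** *The hypergraph $H_{k,d}$ has a sweep with $k+2d$ marshals.*

*Proof.* Every blocked set will have the form $Z\times[2k]$, so we describe the game in $G$. By (E1), $k$ marshals can block a clique $K_p$. By (E2), one marshal can block a set $X_i^F$ or $Y_i^F$. A path of the robber in $H$ projects to a walk in $G$.

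For $0\le p<N$, let $\Lambda_p$ consist of the sets $X_i^F$ and $Y_i^F$ for all pairs $(F,i)$ such that $[p,p+1]\subseteq[q_{i-1},q_i]$, where the $q_j$ are the posts of $F$. There is at most one such pair on each level, so $\Lambda_p$ has at most $2d$ members.

The marshals first block $K_0$ and the members of $\Lambda_0$. They then alternate between the following two operations, for $p=0,\dots,N-1$.

- *Advance.* Replace $K_p$ by $K_{p+1}$, keeping $\Lambda_p$.
- *Switch.* If $p+1<N$, replace $\Lambda_p$ by $\Lambda_{p+1}$, keeping $K_{p+1}$. This takes at most two rounds, which are specified below.

We prove the following invariant: *whenever the marshals block $K_p$ and the robber has not been caught, the span of his vertex lies strictly to the right of $p$.* This holds after the first round. For $p=N$ it says that the robber has been caught.

Consider an advance from $p$ to $p+1$. Vertices whose span contains both positions stay blocked. Every other vertex has its span in $[0,p]$ or in $[p+1,N]$, and the robber starts on a vertex of the second kind.

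The only edges between the two kinds are markers $\ell_J^Fr_J^F$ with $J=[a+1,b]$ and $q_a\le p<q_b$. For such a marker, $[p,p+1]\subseteq[q_{i-1},q_i]$ for some $i\in J$. One of its ends lies in $X_i^F\cup Y_i^F$ and therefore stays blocked. So the robber ends on a vertex with span in $[p+1,N]$. If this span contains $p+1$, he is caught.

Now consider a switch from $\Lambda_{p-1}$ to $\Lambda_p$, during which $K_p$ stays blocked. The robber can only get to the left of $p$ along a marker $\ell_J^Fr_J^F$ with $J=[a+1,b]$ and $q_a<p<q_b$. It suffices to show that, in each round, every such marker has an end that is blocked both before and after the round. We treat the frames separately.

If $p$ is not a post of $F$, then the sets belonging to $F$ are the same in $\Lambda_{p-1}$ and $\Lambda_p$, and the marshals keep them. For each marker as above, $p\in C_i$ for some $i\in J$. So one of its ends stays blocked.

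If $p$ is the first or the last post of $F$, then $F$ has no such marker. The marshals add $X_1,Y_1$ or remove $X_n,Y_n$ in a single round.

Finally, let $p=q_i$ with $0<i<n$. The relevant markers are those with $i,i+1\in J$. The marshals use two rounds:
$$
(X_i,Y_i)\ \longrightarrow\ (X_{i+1},Y_i)\ \longrightarrow\ (X_{i+1},Y_{i+1}).
$$
In the first round, $r_J\in Y_i$ if $i\in J^-$, and $\ell_J\in X_i\cap X_{i+1}$ otherwise. In the second round, $\ell_J\in X_{i+1}$ if $i+1\in J^+$, and $r_J\in Y_i\cap Y_{i+1}$ otherwise. In every case an end of the marker stays blocked.

Since $p$ is a post of at most one frame, this describes the whole switch, and the invariant follows. The strategy never uses more than $k+2d$ marshals and does not depend on the robber's moves. ∎

**Remark 4.2.** The sweep is not monotone. The vertex $r_J$ is blocked while the marshals cross the cells indexed by $J^-$. It is returned to the robber while they cross the cells indexed by $J^+$.

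## 5 Independent Units

In this section we study the tree-decompositions of the graph $G=G_{k,d}$. We first describe the sets that will be expensive to cover.

**Definition 5.1.** A *unit* is either a set consisting of one rail or a set $W_i^F$. Its *support* is the union of the spans of its vertices. Units are *independent* if their supports are pairwise disjoint.

Let $(T,\beta)$ be a tree-decomposition of $G$ and let $I$ be an interval. A node $t$ is *$h$-loaded in $I$* if $\beta(t)$ contains $h$ independent units with supports in $I$, at least one of which is a rail. For $I=[0,N]$ we simply say that $t$ is *$h$-loaded*.

Our goal is the following theorem.

**Theorem 5.2.** *Every tree-decomposition of $G_{k,2}$ has a $3$-loaded node.*

The lemmas below hold for every $d$. We fix a tree-decomposition $(T,\beta)$ of $G$ and introduce some notation.

For each position $p$, choose a node $\tau(p)$ whose bag contains the clique $K_p$. Thus $\tau(p)\in T(v)$ whenever $p$ lies in the span of $v$.

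For positions $a<b$, let $T[a,b]$ be the set of nodes whose bag contains a rail with span in $[a,b]$. These rails form a path in $G$. Hence
$$
T[a,b]\text{ is a subtree, and it contains }\tau(p)\text{ for all }p\in[a,b]. \tag{3}
$$

For a frame $F$, let $R_F$ be the path in $T$ from $\tau(q_0)$ to $\tau(q_n)$.

### 5.1 Gaining a unit from a frame

The first lemma is the reason for introducing frames.

**Lemma 5.3.** *Let $F$ be a frame and let $h\ge1$. Suppose that for every $i\in[n]$ there is a node $m_i$ of $R_F$ that is $h$-loaded in $C_i$. Then some node is $(h+1)$-loaded in the range of $F$.*

*Proof.* If some $\beta(m_i)$ contains a rail whose span lies in $[q_0,q_n]$ and is disjoint from $C_i$, we are done. So assume that there is no such rail.

We first show that $m_1,\dots,m_n$ occur on $R_F$ in this order. Let $i<j$. The subtree $T[q_0,q_{j-1}]$ contains $\tau(q_0)$ by (3). It contains $m_i$, because $\beta(m_i)$ contains a rail with span in $C_i$. By our assumption it does not contain $m_j$. Hence $m_j$ does not lie on the subpath of $R_F$ from $\tau(q_0)$ to $m_i$, as required.

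Next, let $J$ be dyadic. We claim that
$$
\ell_J\in\beta(m_i)\text{ for all }i\in J^-,\qquad\text{or}\qquad r_J\in\beta(m_i)\text{ for all }i\in J^+. \tag{4}
$$
We have $\tau(q_0)\in T(\ell_J)$ and $\tau(q_n)\in T(r_J)$. Since $\ell_J$ and $r_J$ are adjacent, $T(\ell_J)\cup T(r_J)$ is a subtree, and so it contains $R_F$. Let $j:=\min J^+$. If $m_j\in T(\ell_J)$, then $T(\ell_J)$ contains the subpath of $R_F$ from $\tau(q_0)$ to $m_j$, and the first alternative holds. Otherwise $m_j\in T(r_J)$. Then $T(r_J)$ contains the subpath from $m_j$ to $\tau(q_n)$, and the second alternative holds.

Now start with $J=[n]$. Pass to $J^-$ if the first alternative of (4) holds, and to $J^+$ otherwise. After $k$ such steps we reach a set $\{i\}$, having visited every dyadic set that contains $i$. By the choices made, $W_i\subseteq\beta(m_i)$. By Lemma 3.3(2), the support of $W_i$ lies in the range of $F$ and is disjoint from $C_i$. So $m_i$ is $(h+1)$-loaded in the range of $F$. ∎

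To apply this lemma we need nodes on $R_F$. We obtain them by projecting onto $R_F$.

**Lemma 5.4.** *Let $F$ be a frame, let $t$ be a node, and let $m$ be the node of $R_F$ nearest to $t$. Let $v\in\beta(t)\setminus\beta(m)$ have span $[a,b]\subseteq[q_0,q_n]$. Then $\beta(m)$ contains a rail with span in $[q_0,a]$ and a rail with span in $[b,q_n]$. These two rails are independent.*

*Proof.* The subtree $T(v)$ lies in the component of $T-m$ that contains $t$, and this component is disjoint from $R_F$. As $\tau(a)\in T(v)$, we have $a\neq q_0$, and the path from $\tau(q_0)$ to $\tau(a)$ contains $m$. By (3), $m\in T[q_0,a]$. In the same way, $m\in T[b,q_n]$. The two rails are independent because $a<b$. ∎

**Corollary 5.5.** *For every frame $F$ of level $1$, some node is $2$-loaded in the range of $F$.*

*Proof.* Each cell $C_i$ is the span of a rail $v_i$. Choose $t_i\in T(v_i)$, and let $m_i$ be the node of $R_F$ nearest to $t_i$. If $v_i\notin\beta(m_i)$ for some $i$, then Lemma 5.4 gives the result. Otherwise Lemma 5.3 applies with $h=1$. ∎

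### 5.2 Frames in side branches

On the second level there is an additional difficulty. The node given by Corollary 5.5 may lie in a side branch, and its projection may then contain no rail from the relevant cell. The next lemma shows that a bag cannot skip two subframes in this way without producing three units somewhere.

**Lemma 5.6.** *Let $I_1,I_2$ be intervals with $\max I_1<\min I_2$. For $j=1,2$, let $t_j$ be $2$-loaded in $I_j$. Suppose that some bag $\beta(m)$ contains a rail with span in $[0,\min I_1]$ and a rail with span in $[\max I_2,N]$. Then some node is $3$-loaded.*

*Proof.* Let $U_j\subseteq\beta(t_j)$ be the union of two units witnessing that $t_j$ is $2$-loaded in $I_j$. Let $z$ be the node that lies on all three paths between two of $m,t_1,t_2$. We show that $z$ is $3$-loaded. This is clear if $U_1\cup U_2\subseteq\beta(z)$. By symmetry we may therefore assume that there is a vertex $v_2\in U_2\setminus\beta(z)$. Let $[a_2,b_2]\subseteq I_2$ be its span.

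The subtree $T(v_2)$ lies in the component of $T-z$ that contains $t_2$. This component contains neither $m$ nor $t_1$. The subtree $T[b_2,N]$ contains both $m$ and $\tau(b_2)\in T(v_2)$, and hence it contains $z$. So $\beta(z)$ contains a rail with span in $[b_2,N]$. If $U_1\subseteq\beta(z)$, then this rail and the two units in $U_1$ are independent, and we are done.

Otherwise there is a vertex $v_1\in U_1\setminus\beta(z)$, with span $[a_1,b_1]\subseteq I_1$. The same argument shows that $\beta(z)$ contains a rail with span in $[0,a_1]$. Moreover, $\tau(b_1)\in T(v_1)$ and $\tau(a_2)\in T(v_2)$ lie in different components of $T-z$. By (3), $z\in T[b_1,a_2]$.

Thus $\beta(z)$ contains rails with spans in $[0,a_1]$, $[b_1,a_2]$ and $[b_2,N]$. They are independent because $a_1<b_1$ and $a_2<b_2$. ∎

We can now prove the main result of this section.

*Proof of Theorem 5.2.* Towards a contradiction, suppose that no node is $3$-loaded. Let $F$ be the frame of level $2$. By Lemma 5.3, it suffices to find, for every cell $C=(q_{i-1},q_i)$ of $F$, a node of $R_F$ that is $2$-loaded in $C$.

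Let $I_1,\dots,I_5$ be the ranges of the five subframes in $C$, from left to right. By Corollary 5.5, for each $j\in[5]$ there is a node $t_j$ that is $2$-loaded in $I_j$. Let $m$ be the node of $R_F$ nearest to $t_3$. We claim that $m$ is $2$-loaded in $C$.

This is clear if $\beta(m)$ contains both units that witness the load of $t_3$. Otherwise there is a vertex in $\beta(t_3)\setminus\beta(m)$ with span $[a,b]\subseteq I_3$. By Lemma 5.4, $\beta(m)$ contains independent rails $s$ and $s'$ with spans in $[q_0,a]$ and $[b,q_n]$, respectively.

Suppose that the span of $s$ is not contained in $C$. Then it lies in $[0,q_{i-1}+1]=[0,\min I_1]$. The span of $s'$ lies in $[\max I_2,N]$. So Lemma 5.6, applied to $I_1$ and $I_2$, gives a $3$-loaded node, a contradiction. Symmetrically, if the span of $s'$ is not contained in $C$, we obtain a contradiction from $I_4$ and $I_5$.

Hence both spans lie in $C$, which proves the claim. ∎

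## 6 From Units to Fractional Covers

In this section we transfer the lower bound from $G$ to $H$ and derive the main results.

**Lemma 6.1.** *Let $(T,\beta_H)$ be a tree-decomposition of $H=H_{k,d}$, and define*
$$
\beta(t):=\{v\in V(G): \{v\}\times[2k]\subseteq\beta_H(t)\}.
$$
*Then $(T,\beta)$ is a tree-decomposition of $G$. If a node $t$ is $h$-loaded in this decomposition, then $\rho^*(\beta_H(t))\ge hk$.*

*Proof.* For $v\in V(G)$, the set of nodes $t$ with $v\in\beta(t)$ is an intersection of subtrees of $T$. It is non-empty because $\{v\}\times[2k]$ is a clique of $H$. For $uv\in E(G)$, the clique $\{u,v\}\times[2k]$ is contained in a bag of $\beta_H$. This proves the first statement.

Let $U_1,\dots,U_h\subseteq\beta(t)$ be independent units. Define $\mu(v,c):=1/(2|U_j|)$ for $v\in U_j$ and $c\in[2k]$, and let $\mu$ be zero on all other vertices. Then $\mu$ is supported on $\beta_H(t)$ and has total weight $hk$. By Lemma 2.3, it remains to check that every edge has weight at most $1$.

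A clique $K_p$ meets at most one of the units, since their supports are disjoint. If it meets $U_j$, then an edge $K_p\times\{c,c+k\}$ has weight at most $2|U_j|\cdot 1/(2|U_j|)=1$.

Now let $Z$ be one of the sets $X_i^F$, $Y_i^F$. By Lemma 3.3(1), $Z$ lies in some $K_p$, so it meets at most one of the units. Such a unit must have the form $W_j^F$. By Lemma 3.3(2) and (3), it has $k$ vertices, and at most one of them lies in $Z$. So $Z\times[2k]$ has weight at most $2k\cdot1/(2k)=1$.

Finally, an edge of type (E3) has two vertices, each of weight at most $1/2$. ∎

*Proof of Theorem 1.1.* Let $H_k:=H_{k,2}$. Its size was computed in Section 3.2. Theorem 4.1 gives $\mathrm{mw}(H_k)\le k+4$. Theorem 5.2 and Lemma 6.1 give $\mathrm{fhw}(H_k)\ge3k$. ∎

*Proof of Corollary 1.2.* By Theorem 1.1 and Lemma 2.7, each of $\mathrm{aw}$, $\mathrm{hlink}$, $\mathrm{hbn}$ and $\mathrm{mw}$ is at most $k+4$ on $H_k$. Each of $\mathrm{fhw}$, $\mathrm{ghw}$ and $\mathrm{hw}$ is at least $3k$. So the two sides of each inequality differ by at most $3(k+4)+2-3k=14$. For $0\le\alpha<3$, the difference $3k-\alpha(k+4)$ is unbounded as $k$ grows. ∎

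*Proof of Theorem 1.3.* The bound on $\mathrm{htn}(H_k)$ follows from Theorem 1.1 and Lemma 2.7.

Consider a branch-decomposition of $H_k$ of width $w$. We turn it into a tree-decomposition on the same tree in the usual way. The bag of a leaf is the corresponding edge of $H_k$. The bag of an internal node with incident edges $f_1,f_2,f_3$ is $\partial f_1\cup\partial f_2\cup\partial f_3$. A vertex $v$ then occurs exactly in the bags of the smallest subtree containing all leaves whose edges contain $v$. So this is a tree-decomposition.

Every vertex in the bag of an internal node lies in at least two of the three sets $\partial f_j$. Choose a cover of each $\partial f_j$ by at most $w$ edges. Half the sum of these three covers is a fractional cover of the bag, of weight at most $3w/2$. The bag of a leaf is covered by one edge. Hence
$$3k\le\mathrm{fhw}(H_k)\le\max\{1,\,3w/2\},$$
and so $w\ge2k$. ∎

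## 7 Path-Decompositions

In this section we prove Theorem 1.4. In a tree-decomposition, further levels of frames cannot raise the factor above $3$, by (1). In a path-decomposition, every level contributes a unit.

**Lemma 7.1.** *Let $(T,\beta)$ be a path-decomposition of $G_{k,d}$, and let $F$ be a frame of level $j$. Then some node is $(j+1)$-loaded in the range of $F$.*

*Proof.* We use induction on $j$. The case $j=1$ is Corollary 5.5, so let $j\ge2$. If every cell $C$ of $F$ has a node of $R_F$ that is $j$-loaded in $C$, then we are done by Lemma 5.3. So let $C$ be a cell without such a node.

Let $I_1,I_2,I_3$ be the ranges of three subframes in $C$. By induction, there are nodes $t_1,t_2,t_3$ such that $t_x$ is $j$-loaded in $I_x$. None of them lies on $R_F$. Since $T$ is a path, $T-R_F$ has at most two components. So there are indices $x\neq y$ such that $t_x$ lies on the path from $t_y$ to $R_F$.

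The bag of $t_y$ contains a rail with span in $I_y$. If $I_y$ lies to the left of $I_x$, then the subtree $T[q_0,\max I_y]$ contains $t_y$ and $\tau(q_0)$, and hence it contains $t_x$. If $I_y$ lies to the right of $I_x$, then the subtree $T[\min I_y,q_n]$ contains $t_y$ and $\tau(q_n)$, and hence it contains $t_x$.

In both cases $\beta(t_x)$ contains a rail whose span lies in the range of $F$ and is disjoint from $I_x$. So $t_x$ is $(j+1)$-loaded in the range of $F$. ∎

*Proof of Theorem 1.4.* By Theorem 4.1, $H_{k,d}$ has a sweep with $k+2d$ marshals. By Lemma 6.1, every path-decomposition of $H_{k,d}$ yields a path-decomposition of $G_{k,d}$ on the same path. The latter has a $(d+1)$-loaded node, by Lemma 7.1 applied to the frame of level $d$. By Lemma 6.1, the corresponding bag of $H_{k,d}$ has fractional edge cover number at least $(d+1)k$. ∎
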